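\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\dn}{\operatorname{down}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\incomp}{\not\sim}
\newcommand{\dtree}{\textsc{DifferenceTree}}
\newcommand{\link}{\textsc{Link}}

\title{Deterministic Sorting and Selection in Posets\\ with Optimal Total Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown poset with $n$ elements and width at most $w$ can be explored by asking an oracle how two elements are related. Daskalakis, Karp, Mossel, Riesenfeld and Verbin showed that $O(n(w+\log n))$ queries suffice to sort it, but their efficient algorithm has total complexity (running time) $O(w^2n\log\frac nw)$. They named the total complexity of sorting, and the query and total complexity of $k$-selection, as the main open problems of the subject.

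We settle these problems for deterministic algorithms. We give a deterministic sorting algorithm with worst-case total complexity $O(n(w+\log n))$, which is optimal. For $2\le w\le n$ and $k\le n/2$, we show that finding the bottom $k$ levels has query and total complexity $\Theta(wn+\min(n,wk)\log k)$. Finding the minimal elements takes exactly $wn-\binom{w+1}{2}$ queries, which refutes a conjecture of the same authors. We also give a search tree for posets with deterministic amortized insertion time $O(w+\log n)$.
\end{abstract}

\section{Introduction}

For a total order, Mergesort shows that the information-theoretic bound on comparisons can be met by a deterministic algorithm that does only constant work per comparison. This paper proves the same for partial orders.

An algorithm learns about a partial order by \emph{queries}. A query names two elements, and the oracle says which is larger or that they are incomparable. Following Daskalakis, Karp, Mossel, Riesenfeld and Verbin~\cite{DKMRV}, we distinguish the \emph{query complexity} of an algorithm from its \emph{total complexity}, or time, which counts every operation. The query complexity of sorting is known. However, the query-optimal algorithm of~\cite{DKMRV} chooses its queries by counting the posets consistent with the answers so far, and is not known to be efficient.

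\subsection{Definitions}

Let $(P,\prec)$ be a poset with $n$ elements. We write $x\incomp y$ if $x$ and $y$ are incomparable, and put $\dn(x)=\{y:y\prec x\}$ and $\up(x)=\{y:y\succ x\}$. A \emph{chain} is a set of pairwise comparable elements, and an \emph{antichain} is a set of pairwise incomparable ones. The \emph{width} is the largest size of an antichain; algorithms are given an upper bound $w$ on it. An \emph{ideal} is a set that contains $\dn(x)$ whenever it contains $x$. The \emph{height} of $x$ is the largest size of a chain in $\dn(x)$. Elements of equal height form an antichain. A \emph{linear extension} is a list of $P$ in which $x$ comes before $y$ whenever $x\prec y$.

By Dilworth's Theorem, $P$ can be decomposed into at most $w$ chains. We fix one such decomposition and call its members the \emph{reference chains}. They are used only in the analysis. The width of a subset is at most the number of reference chains that meet it.

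The \emph{rank} of $x$ is
\[ \rho(x)=|\dn(x)|-|\up(x)|. \]
It lies in $(-n,n)$ and increases along every chain. An \emph{estimate} assigns to each $x$ integers $\lo(x)\le\rho(x)\le\hi(x)$ in $[-n,n]$. Its \emph{error} is $\sum_x(\hi(x)-\lo(x))$.

Time is measured on a random-access machine with $O(\log n)$-bit words, and a query costs one step. Logarithms are to base 2.

\subsection{Sorting and $k$-selection}

To \emph{sort} is to produce a representation of the poset from which every relation can be read without the oracle. The \emph{$k$-selection} problem asks for the elements of height less than $k$.

Faigle and Tur\'an~\cite{FT} sorted with $O(wn\log\frac nw)$ queries. Daskalakis et al.~\cite{DKMRV} reduced this to the optimal $O(n(w+\log n))$, and gave an efficient algorithm, \textsc{Poset-Mergesort}, with total complexity $O(w^2n\log\frac nw)$. We know of no published improvement of the latter bound. They also computed a linear extension in \emph{expected} time $O(n(w+\log n))$. Jiang, Wang, Zhang and Zhang~\cite{JWZZ} later used linear extensions to bound the query complexity of sorting when only some pairs may be compared.

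For $k$-selection, \cite{DKMRV} gives deterministic algorithms with $O(n(w+\log k))$ queries and with $O(w^2n\log 2k)$ time, and a randomized one with $O(wn+\mathrm{poly}(k,w)\log n)$ time. For $k=1$ it places the deterministic query complexity between $\frac{w+1}{2}n-w$ and $wn$, and conjectures that the lower bound is tight. Fan, Zou, Gao and Wang~\cite{FZGW} recently showed that $\frac{w+1}2n$ is the correct leading term for \emph{randomized} algorithms and fixed $w$.

We use two algorithms of~\cite{DKMRV} as subroutines. \textsc{Poset-Mergesort} decomposes a set of $m\ge2$ elements into at most $w$ chains in time $O(w^2m\log m)$. The minimal elements of a set of size $m$ are found in time $O(wm)$ by comparing each element with the minimal elements among the earlier ones; the same holds for maximal elements. In particular, after $O(w|J|)$ preprocessing, membership in the ideal generated by a set $J$ can be tested in time $O(w)$.

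\subsection{Techniques}

If a linear extension is given and the ranks are known to within $O(w)$ on average, then a short procedure sorts the poset in time $O(wn)$. The difficulty is to estimate ranks deterministically. An arbitrary sample is of no use, since the oracle may treat the unsampled elements differently. We therefore sample from chains, where every element is trapped between its two nearest samples. This requires long chains along which the rank changes little. They are needed at many scales, and only $O(w)$ time per element is available for all scales together.

The main idea is that the failure of a set of chains makes it cheap to replace. Suppose that a few ideals cut each of our chains into many pieces. These ideals divide the elements into small cells, and they cut the reference chains only rarely. So the cells have small width on average, and new chains can be built inside them at a small fraction of the usual cost. We apply this first on the way up through the scales, to lengthen chains, and then on the way down, to sharpen the estimate. Both times the costs form a convergent series.

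Several components have precedents. Our representation is related to tree covers~\cite{ABJ} and to spanning trees of low crossing number~\cite{CW}. Keeping chains in classes whose tops are antichains comes from on-line chain partitioning~\cite{Felsner}. We also use the median-of-medians method~\cite{BFPRT}, separator trees~\cite{BFPO}, and a coloring adversary of Liu and Mukherjee~\cite{LM}.

\subsection{Main Results and Paper Outline}

Section~\ref{sec:rep} describes the representation, and Section~\ref{sec:sort} proves the main theorem.

\begin{theorem}\label{thm:sort}
There is a deterministic algorithm that sorts any poset of width at most $w$ on $n$ elements with total complexity $O(n(w+\log n))$. Its output has size $O(wn)$ and gives the relation between any two elements in time $O(1+\log w)$.
\end{theorem}

The time bound is optimal for all $w\le n$, since $\log n!$ queries are needed for total orders and $\Omega(wn)$ are needed by Theorem~\ref{thm:min} below. The hidden constant is very large. Unlike \textsc{Poset-Mergesort}, the algorithm does not produce a minimum chain decomposition or constant-time look-ups.

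Section~\ref{sec:select} treats $k$-selection.

\begin{theorem}\label{thm:select}
For $2\le w\le n$ and $1\le k\le n/2$, the deterministic query complexity and total complexity of $k$-selection are both $\Theta(wn+\min(n,wk)\log k)$.
\end{theorem}

\begin{theorem}\label{thm:min}
For $1\le w\le n$, the deterministic query complexity of finding the minimal elements is exactly $wn-\binom{w+1}{2}$.
\end{theorem}

Both algorithms need linear extensions. Section~\ref{sec:ext}, which is independent of the others, obtains them from the ternary search tree of~\cite{DKMRV}.

\begin{theorem}\label{thm:tree}
A ternary search tree can be maintained deterministically under insertions in amortized time $O(w+\log n)$, without knowledge of $w$. In particular, a linear extension can be computed deterministically in time $O(n(w+\log n))$.
\end{theorem}

Section~\ref{sec:unknown} shows that sorting does not require a bound on the width.

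\section{Representing a poset: the {\sc DifferenceTree} data structure}\label{sec:rep}

Adjoin an artificial element $\bot$ below all of $P$, with $\dn(\bot)=\emptyset$, $\up(\bot)=P$ and $\lo(\bot)=\rho(\bot)=-n$. It is not counted in any set $\dn(x)$. A \dtree\ stores, for each $x\in P$, a parent $\pi(x)\prec x$ in $P\cup\{\bot\}$ and the list
\[ A(x)=\dn(x)\setminus\dn(\pi(x)). \]
The parents form a tree with root $\bot$. Counting each node as its own ancestor, $\dn(x)$ is the disjoint union of the lists $A(y)$ over the ancestors $y\ne\bot$ of $x$. The \emph{length} of the tree is
\begin{equation}\label{eq:length}
\lambda=\sum_x\bigl(\rho(x)-\rho(\pi(x))\bigr)=\sum_x|A(x)|+\sum_z|\up(\pi(z))\setminus\up(z)|.
\end{equation}
Note that $\lambda\ge n$.

\begin{lemma}\label{lem:build}
Given a linear extension and an estimate of error $E$, a \dtree\ of length $O(wn+E)$ can be built in time $O(wn+E)$.
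\end{lemma}

\begin{proof}
To choose $\pi(z)$, scan the linear extension backwards from $z$, comparing each element with $z$. Keep the element $y$ of largest $\lo(y)$ among $\bot$ and those found to be below $z$. Stop when the list is exhausted or when $\hi(z)-\lo(y)$ is at most the number of elements scanned, and set $\pi(z)=y$.

Let $z^-$ be the predecessor of $z$ in its reference chain, or $\bot$ if there is none. Write $\pos$ for position in the list, with $\pos(\bot)=0$, and let
\[ r(z)=\max\{\pos(z)-\pos(z^-),\ \hi(z)-\lo(z^-)\}. \]
Once $z^-$ has been scanned or the list is exhausted, $\lo(y)\ge\lo(z^-)$. Hence the scan takes at most $r(z)$ steps and ends with $\rho(z)-\rho(y)\le\hi(z)-\lo(y)\le r(z)$. Along a reference chain, the position differences sum to at most $n$ and the rank differences to at most $2n$. Each element is $z^-$ for at most one $z$, apart from $\bot$, whose rank is exact. Thus $\lambda\le\sum_z r(z)\le3wn+E$.

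To compute the lists, we also compute the \emph{frontier}
\[ F(x)=\{z\in P:\ z\notin\dn(x),\ \pi(z)\in\dn(x)\cup\{\bot\}\}. \]
The set $P\setminus\dn(x)$ is the disjoint union of the subtrees rooted at the elements of $F(x)$, and $F(\bot)$ consists of the children of $\bot$. Process the elements $x$ in order, starting each time with a work list equal to $F(\pi(x))$. Remove an element $z$ and compare it with $x$. If $z\prec x$, put $z$ in $A(x)$ and add its children to the work list. Otherwise put $z$ in $F(x)$. As $\dn(x)\cup\{\bot\}$ is closed under taking parents, this finds exactly $A(x)$ and $F(x)$, in time $O(|A(x)|+|F(x)|)$. Finally, $z\in F(x)$ if and only if $x\in\up(\pi(z))\setminus\up(z)$. So the total time is $O(\lambda)$ by \eqref{eq:length}.
\end{proof}

\begin{claim}\label{cl:ops}
Suppose that a \dtree\ of length $O(wn)$ is given.
\begin{enumerate}
\item[(a)] For any weights on the elements, the total weights of all sets $\dn(x)$ and $\up(x)$ can be computed in time $O(wn)$. So can all heights.
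\item[(b)] In time $O(n(w+\log n))$ we can add $O(wn)$ words that support look-ups in time $O(1+\log w)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The weight of $\dn(x)$ is that of $\dn(\pi(x))$ plus that of $A(x)$. The set $\up(z)$ is the disjoint union of the subtrees rooted at the elements of $R(z)=\{x:z\in A(x)\}$. The height of $x$ is $0$ if $A(x)$ is empty, and otherwise is one more than the largest height in $A(x)$.

(b) Number the tree in preorder, so that subtrees are intervals, and store each $R(z)$ in this order. If $|R(z)|\le w^3$, binary search decides whether $z\prec x$ in time $O(1+\log w)$. Only $O(n/w^2)$ elements $z$ have $|R(z)|>w^3$. Decompose these into at most $w$ chains by \textsc{Poset-Mergesort}, in time $O(n\log n)$. For every $x$ and each of these chains, store the number of elements of the chain below $x$. These counters are obtained from those of $\pi(x)$ in time $O(w+|A(x)|)$, and they decide $z\prec x$ in constant time.
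\end{proof}

\section{The sorting problem}\label{sec:sort}

By Theorem~\ref{thm:tree}, we may assume that a linear extension is given. Subsets inherit its order. The algorithm works at scales $i=0,1,2,\ldots$, with parameters
\[ t_i=2^{15+i},\qquad s_0=t_0^{15},\qquad s_{i+1}=s_it_i,\qquad M_i=s_i^{10}. \]
By induction $s_i\ge t_i^{15}$. Also $\log s_i=O((i+1)^2)$, so
\begin{equation}\label{eq:series}
\sum_{i\ge0}\frac{\log s_i}{t_i}=O(1).
\end{equation}
Cut the linear extension into consecutive \emph{$i$-windows} of $M_iw$ elements, the last possibly shorter. An $(i+1)$-window is a union of at most $t_i^{10}$ $i$-windows. An \emph{$i$-decomposition} splits each $i$-window into at most $M_iw/s_i$ chains. If $M_iw\le n$, there are at most $2n/(M_iw)$ windows, and hence at most $2n/s_i$ chains.

\subsection{The {\sc Link} algorithm}

A \emph{block} $\alpha$ is a nonempty chain, with least element $\bt(\alpha)$ and greatest element $\tp(\alpha)$. We say that $\alpha$ \emph{precedes} $\beta$ if $\tp(\alpha)\prec\bt(\beta)$. A \emph{string} is a sequence of blocks, each preceding the next. Its union is a chain.

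\link\ takes an integer $S\ge2$ and disjoint blocks, listed by the positions of their tops. It keeps \emph{pools} $\Pi_1,\ldots,\Pi_{S-1}$, where $\Pi_h$ holds strings of $h$ blocks. A pool \emph{accepts} $\beta$ if the last block of one of its strings precedes $\beta$. By convention $\Pi_0$ always accepts, by means of the empty string, and $\Pi_S$ never does.

For each block $\beta$ in turn, find $h$ such that $\Pi_h$ accepts $\beta$ and $\Pi_{h+1}$ does not. Bisection does this with $O(\log S)$ tests, by maintaining an accepting index and a larger rejecting one. Remove a suitable string from $\Pi_h$ and append $\beta$. If the string now has $S$ blocks, it is \emph{complete} and is output. Otherwise it goes into $\Pi_{h+1}$.

When $\beta$ enters a pool, no last block there precedes it. Nor does $\beta$ precede any of them, since its top comes later. So the following holds throughout:
\begin{equation}\label{eq:inv}
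\text{among the last blocks of the strings in one pool, none precedes another.}
\end{equation}

\begin{lemma}\label{lem:single}
An ordered set $X$ of unknown width $\omega$ can be decomposed into at most $|X|/S+\omega S$ chains in time $O(S+\omega|X|\log S)$.
\end{lemma}

\begin{proof}
Run \link\ on the singletons. By \eqref{eq:inv}, each pool holds at most $\omega$ strings, so a test takes time $O(\omega)$. Return the complete strings and those left in the pools.
\end{proof}

With longer blocks a pool can be far larger than $w$, so we cannot afford to scan it.

\begin{lemma}\label{lem:blocks}
On $N$ blocks, \link\ can be implemented in time $O(SwN\log(2+N/w))$.
\end{lemma}

\begin{proof}
For each pool, consider the tops of its last blocks, and maintain the minimal elements of this set. They decide acceptance in time $O(w)$. We always extend a string whose top is minimal, so only minimal elements are deleted. An inserted element is never below one already present.

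Use a balanced binary tree in which each leaf is responsible for $w$ consecutive input blocks. A node $\nu$ stores the set $m(\nu)$ of minimal elements among the tops currently present under it, so $|m(\nu)|\le w$. The \emph{candidates} at a leaf are the tops present there. The candidates at an internal node are the members of the sets stored at its two children. There are at most $2w$ of them, and $m(\nu)$ consists of the minimal ones. For each candidate, keep the number of candidates below it. Adding or removing a candidate, or reading off $m(\nu)$, then costs $O(w)$. Updates are propagated from the leaf to the root.

An element that enters $m(\nu)$ stays there until it is deleted. So each top becomes a candidate at most once at each of $O(\log(2+N/w))$ nodes. Each block is inserted into at most one pool, and initializing the trees costs $O(SN)$.
\end{proof}

\subsection{Building long chains}

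Applying Lemma~\ref{lem:single} directly would cost $O(w\log s_i)$ per element at scale $i$. The next theorem pays for all scales together.

\begin{theorem}\label{thm:chains}
If $M_\ell w\le n$, then $i$-decompositions for all $i\le\ell$ can be computed from a linear extension in time $O(n(w+\ell))$.
\end{theorem}

\begin{proof}
For $i=0$, apply Lemma~\ref{lem:single} to each window with the constant $S=s_0^5$. This takes time $O(wn)$ and gives at most $2M_0w/s_0^5\le M_0w/s_0$ chains per window.

Now suppose that we have an $i$-decomposition, with $i<\ell$. Call its chains \emph{old}, and write $s,t,M$ for $s_i,t_i,M_i$. Let $m=M_{i+1}w=Mt^{10}w$, and fix an $(i+1)$-window $W$. We decompose $W$ into at most $m/(st)$ chains in time $O(m+mw(\log s)/t)$. As there are at most $2n/m$ such windows, the theorem then follows from \eqref{eq:series}.

\medskip\noindent\emph{Step 1: linking.}
Let $b=s/t$ and $S=t^3$. Divide each old chain in $W$ into consecutive \emph{full} blocks of $b$ elements and at most one shorter block. The number of blocks is $N\le m/b+m/s\le2m/b$. Perform $S^2$ passes, each as follows.
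\begin{enumerate}
\item Run \link\ on the remaining blocks, and output the complete strings.
\item For each nonempty pool, \emph{record} the ideal of $W$ generated by the bottoms of its last blocks. Mark these last blocks as \emph{cut} and set them aside.
\item Keep the other blocks of the incomplete strings for the next pass.
\end{enumerate}
An incomplete string has fewer than $S$ blocks and loses one of them. So at most $N(1-1/S)^{S^2}\le N/S$ blocks remain after the last pass. Output each as a chain. So far we have output at most $2N/S\le4m/(st^2)$ chains, and they cover everything except the cut blocks.

\medskip\noindent\emph{Step 2: forming cells.}
Fewer than $S^3=t^9$ ideals were recorded. For $x\in W$, let $\varphi(x)$ be the number of them that do not contain $x$. Then $\varphi$ is nondecreasing along chains. If $\beta$ is a full cut block, the ideal recorded for its pool contains $\bt(\beta)$, and by \eqref{eq:inv} it does not contain $\tp(\beta)$. Hence $\varphi$ is not constant on $\beta$.

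Partition the elements of the cut blocks into \emph{cells} according to their $i$-window and their value of $\varphi$. On an old chain, the elements with a given value of $\varphi$ form an interval that contains no full cut block. This interval meets at most two full cut blocks and one shorter block. So an old chain contributes at most $3b$ elements to a cell, and every cell $X$ satisfies
\[ |X|\le3b\cdot\frac{Mw}{s}=\frac{3Mw}{t}. \]
Along a reference chain, both the window index and $\varphi$ are nondecreasing. So a reference chain meets at most $t^{10}+t^9$ cells, and
\[ \sum_X\operatorname{width}(X)\le2wt^{10}. \]

\medskip\noindent\emph{Step 3: rebuilding.}
Apply Lemma~\ref{lem:single} to every nonempty cell, with parameter $s^5$. This gives at most $m/s^5+2wt^{10}s^5=3m/s^5$ chains. The total for $W$ is at most $4m/(st^2)+3m/s^5\le m/(st)$, as required.

\medskip\noindent\emph{Running time.}
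Forming and ordering the blocks takes time $O(m)$. By Lemma~\ref{lem:blocks}, the passes take time $O(t^9wN\log s)$. To evaluate $\varphi$, find by binary search where each cut block leaves each recorded ideal. This takes time $O(m+t^9wN\log s)$, and a stable bucket sort then forms the cells in time $O(m)$. Since $s\ge t^{15}$, we have $t^9N\le2mt^{10}/s\le2m/t$. Finally, Step~3 takes time
\[ O\Bigl(wt^{10}\Bigl(s^5+\frac{Mw}{t}\log s\Bigr)\Bigr)=O\Bigl(m+\frac{mw\log s}{t}\Bigr). \qedhere \]
\end{proof}

\subsection{Refining an estimate}

The chains just built may run through a wide range of ranks. The next lemma repairs them using the current estimate, and then uses them to get a better one.

\begin{lemma}\label{lem:refine}
Let $M_iw\le n$. Given an $i$-decomposition and an estimate of error at most $2nwM_{i+1}$, we can compute an estimate of error at most $2nwM_i$. This takes time $O(n+nw(\log s_i)/t_i)$, plus the time to build a \dtree\ of length $O(w|Y|)$ for one subposet $Y$ with $|Y|\le6n/t_i$.
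\end{lemma}

\begin{proof}
Write $s,t,M$ for $s_i,t_i,M_i$, and let $\Delta=2wM_{i+1}t=2wMt^{11}$. Call $x$ \emph{loose} if $\hi(x)-\lo(x)>\Delta$. At most $n/t$ elements are loose.

\medskip\noindent\emph{Step 1: chains of small rank range.}
Partition the other elements into cells according to their $i$-window and the value $j=\lfloor\lo(x)/\Delta\rfloor$. All ranks in such a cell lie in $[j\Delta,(j+2)\Delta)$. Call a cell \emph{large} if it has more than $Mw/t$ elements, and \emph{small} otherwise.

Decompose each large cell by intersecting it with the chains of the $i$-decomposition. A window has fewer than $t$ large cells, so this gives at most $2tn/s$ chains. Stable bucket sorts form the cells and these chains in time $O(n)$.

Along a reference chain, the window index and $\lfloor\rho/\Delta\rfloor$ are nondecreasing. So this pair takes at most $2n/(Mw)+2n/\Delta+1\le4n/(Mw)$ values. Each value is compatible with at most two cells. Hence the widths of all cells sum to at most $8n/M$. Apply Lemma~\ref{lem:single}, with parameter $s^5$, to each nonempty small cell. This gives at most $n/s^5+8ns^5/M\le n/s$ chains, in time
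\[ O\Bigl(\frac nM\Bigl(s^5+\frac{Mw}{t}\log s\Bigr)\Bigr)=O\Bigl(n+\frac{nw\log s}{t}\Bigr). \]
The elements that are not loose now lie in $q\le3tn/s\le n/t$ chains. Along each of these chains the rank changes by at most $2\Delta$.

\medskip\noindent\emph{Step 2: sampling.}
Divide each of these chains into consecutive blocks of $t$ elements, the last possibly shorter. Make every loose element a block by itself. This partitions $P$ into at most $3n/t$ blocks. Summing along the chains gives
\begin{equation}\label{eq:drift}
\sum_\alpha\bigl(\rho(\tp(\alpha))-\rho(\bt(\alpha))\bigr)\le2\Delta q\le\frac{6\Delta tn}{s}.
\end{equation}
Let $Y$ be the set of all tops and bottoms, and build its \dtree.

\medskip\noindent\emph{Step 3: the new estimate.}
Call an ordered pair of blocks $(\alpha,\beta)$ \emph{certain} if $\tp(\alpha)\prec\bt(\beta)$, and \emph{possible} if $\bt(\alpha)\preceq\tp(\beta)$. For $u\in\alpha$ and $v\in\beta$, certainty implies $u\prec v$, which in turn implies possibility. So a valid estimate for $v\in\beta$ is
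\begin{align*}
\lo'(v)&=\sum_{\alpha:\,(\alpha,\beta)\text{ certain}}|\alpha|\ -\sum_{\alpha:\,(\beta,\alpha)\text{ possible}}|\alpha|,\\
\hi'(v)&=\sum_{\alpha:\,(\alpha,\beta)\text{ possible}}|\alpha|\ -\sum_{\alpha:\,(\beta,\alpha)\text{ certain}}|\alpha|.
\end{align*}
Claim~\ref{cl:ops}(a) computes all these sums in time $O(w|Y|)=O(nw/t)$: place weight $|\alpha|$ on each $\tp(\alpha)$, and then on each $\bt(\alpha)$.

Call a pair \emph{open} if it is possible but not certain. The new error equals $2\sum|\alpha||\beta|$, summed over the open pairs. Those with $\alpha=\beta$ contribute at most $2nt$. If $(\alpha,\beta)$ is open and $\alpha\ne\beta$, then, according to whether $\tp(\alpha)\prec\tp(\beta)$ or not,
\[ \tp(\alpha)\in\dn(\tp(\beta))\setminus\dn(\bt(\beta))
\quad\text{or}\quad
\tp(\beta)\in\up(\bt(\alpha))\setminus\up(\tp(\alpha)). \]
The sizes of these two difference sets, summed over all blocks, give exactly the left side of \eqref{eq:drift}. So \eqref{eq:drift} bounds the number of such pairs, and the new error is at most
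\[ 2nt+2t^2\cdot\frac{6\Delta tn}{s}=2nt+\frac{24nwMt^{14}}{s}\le2nt+\frac{24nwM}{t}\le2nwM. \qedhere \]
\end{proof}

\subsection{An optimal sorting algorithm}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm} \textsc{RankSort}\\
\textbf{input:} a linear extension of a poset with $n$ elements, its oracle, and the bound $w$\\
\textbf{output:} a \dtree\ of length $O(wn)$
\begin{enumerate}
\item Let $\ell$ be the largest index with $M_\ell w\le n$, or $-1$ if there is none.
\item Compute $i$-decompositions for $0\le i\le\ell$ by Theorem~\ref{thm:chains}.
\item Set $\lo(x)=-n$ and $\hi(x)=n$ for all $x$.
\item For $i=\ell,\ell-1,\ldots,0$, refine the estimate by Lemma~\ref{lem:refine}, calling \textsc{RankSort} on $Y$.
\item Build and return a \dtree\ by Lemma~\ref{lem:build}.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:sort}]
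The initial error is $2n^2\le2nwM_{\ell+1}$, so Lemma~\ref{lem:refine} applies at every iteration. The final error is at most $2nwM_0=O(wn)$. Thus Step~5 takes time $O(wn)$ and returns a tree of length $O(wn)$, with absolute constants.

By \eqref{eq:series} and $\ell=O(\log n)$, the time outside the recursive calls is $O(n(w+\log n))$. The recursive calls are on subposets of width at most $w$, which inherit the linear extension. Their sizes sum to at most $\sum_i6n/t_i\le n/2$. By induction, the total time is $O(n(w+\log n))$. Theorem~\ref{thm:tree} supplies the initial linear extension, and Claim~\ref{cl:ops}(b) supplies the look-ups.
\end{proof}

\section{The $k$-selection problem}\label{sec:select}

\subsection{Upper bounds}

We first adapt the median-of-medians method~\cite{BFPRT} to ideals.

\begin{lemma}\label{lem:ideal}
Given a subposet $X$ of size $m$ and $0\le r\le m$, an ideal of $X$ of size $r$ can be found in time $O(wm)$.
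\end{lemma}

\begin{proof}
If $m<100w$, take a prefix of a linear extension. Otherwise split $X$ into groups of between $100w$ and $200w$ elements. In each group, compute a linear extension and run \link\ on singletons with $S=5$. This takes time $O(wm)$. At most $(1+2+3+4)w$ elements per group stay in the pools. So we obtain $c$ disjoint chains of size five, with $0.18m\le c\le0.2m$.

Recursively find an ideal $J$ of size $\lfloor c/2\rfloor$ in the subposet of their middle elements. Compute the ideal $D$ of $X$ generated by $J$. It contains the lowest three elements of each chain that meets $J$, and misses the highest three of every other chain. Hence $D$ and $X\setminus D$ each have at most $m-3\lfloor c/2\rfloor\le0.75m$ elements. If $r\le|D|$, recurse in $D$. Otherwise add to $D$ an ideal of $X\setminus D$ of size $r-|D|$. The time satisfies $T(m)\le T(0.2m)+T(0.75m)+O(wm)$.
\end{proof}

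\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:select}]
Let $i$ be the least index with $s_i\ge w^2$. Then $s_i\le\max(s_0,w^4)$, so $i$ and $\log(M_iw)$ are both $O(w)$.

\medskip\noindent\emph{Case 1: $n\le wk$.}
Sort $P$ and compute the heights by Claim~\ref{cl:ops}(a). The time is $O(n(w+\log n))=O(wn+n\log k)$.

\medskip\noindent\emph{Case 2: $n>wk$ and $k\le M_iw$.}
As in~\cite{DKMRV}, read the input $wk$ elements at a time. Sort them together with the current candidates, and keep the at most $wk$ elements whose height in this subposet is less than $k$. No element of the answer is ever dropped. Every other element lies above a chain of $k$ elements of the answer, so it is dropped in the last round at the latest. The cost per element is $O(w+\log(2wk))=O(w)$.

\medskip\noindent\emph{Case 3: $n>wk$ and $k>M_iw$.}
Note that $n>w^2$. Split $P$ into groups of between $M_iw$ and $2M_iw$ elements, and apply Theorems~\ref{thm:tree} and~\ref{thm:chains} to each. In time $O(wn)$, this decomposes $P$ into $q\le2n/w^2$ chains.

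Starting with $R=P$, repeat the following until $R$ is empty.
\begin{enumerate}
\item Remove from $R$ a \emph{batch}, namely an ideal of $R$ of size $\min(k,|R|)$.
\item Compute a linear extension of the batch. In this order, compute the heights of its elements, capped at $k$, by the on-line algorithm of Lemma~\ref{lem:heights}.
\item For each element of the batch that has height exactly $k-1$, discard from $R$ everything above it.
\end{enumerate}
Discarded elements have height at least $k$. Everything below a member of a batch lies in the same batch or an earlier one. So the computed heights are the true capped heights, and the answer is found.

An element of height at least $k$ lies above one of height exactly $k-1$. If the former is in a batch, then by Step~3 the latter is in the same batch. So at most $w$ batches contain an element of height at least $k$. Every other batch, except possibly the last, consists of $k$ elements of the answer, which has size at most $wk$. There are therefore at most $2w+1$ batches. In total, Step~2 costs $O(w^2k+wk\log k)=O(wn+wk\log k)$, and Step~3 costs $O(wn)$.

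It remains to find one batch in time $O(n)$. Restrict the $q$ chains to $R$, and let $Z$ consist of every $w$th element of each, counting from the bottom. If $|Z|<\lceil k/w\rceil$, then $|R|\le k+wq$, and Lemma~\ref{lem:ideal} finds the batch in time $O(wk+w^2q)=O(n)$. Otherwise, find an ideal $J$ of $Z$ of size $\lceil k/w\rceil$, in time $O(w|Z|)=O(n)$. The ideal $D$ of $R$ generated by $J$ has at least $w|J|\ge k$ elements. On each chain, $D$ lies below the first element of $Z\setminus J$, if there is one. This leaves at most $w|J|+wq\le k+w+2n/w$ elements to test. So we can compute $D$, and then an ideal of $D$ of size $k$, in time $O(wk+w^2+n)=O(n)$.
\end{proof}

\subsection{Lower bounds}

The adversary and the edge count in the next proof are those used by Liu and Mukherjee~\cite{LM} for learning a partition. What must be added is that knowing the minimal elements determines the partition. The step that moves an element to the bottom of its chain also appears in~\cite{FZGW}.

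\begin{proof}[Proof of Theorem~\ref{thm:min}]
The algorithm of~\cite{DKMRV} compares the $j$th element with at most $\min(j-1,w)$ others. These numbers sum to $wn-\binom{w+1}2$.

For the lower bound, number the elements. The adversary keeps a graph $G$, initially without edges. On a query $\{x,y\}$, it adds the edge $xy$ and answers $x\incomp y$ if the graph remains $w$-colorable. Otherwise it answers that the element with the higher number is larger. In the latter case, $x$ and $y$ have the same color in every proper $w$-coloring of the final graph.

Each such coloring $\chi$ defines a poset $P_\chi$, in which the color classes are mutually incomparable chains, ordered by number. All these posets are consistent with the answers, so all have the same set $T$ of minimal elements, namely the output. Every $x\notin T$ has been declared larger than some element. Otherwise, moving $x$ to the bottom of its chain would give a consistent poset in which $x$ is minimal.

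Following these answers downwards leads from $x$ to an element of $T$ that has the same color as $x$ in every $\chi$. Each class contains exactly one element of $T$, so all the colorings induce the same partition. It has exactly $w$ classes, since otherwise a class could be split. Any two classes induce a connected subgraph, since otherwise exchanging their colors on one component would change the partition. If the class sizes are $n_1,\ldots,n_w$, then $G$ has at least
\[ \sum_{a<b}(n_a+n_b-1)=(w-1)n-\binom w2 \]
edges. At least $n-w$ further queries were answered as comparable. The total is $wn-\binom{w+1}2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:select}]
Place a chain of $k-1$ elements below all the others. Then $k$-selection must find the minimal elements among the other $n'=n-k+1>n/2$. Theorem~\ref{thm:min}, with width bound $\min(w,n')$, gives $\Omega(wn)$ queries.

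Next let $g=\min(w-1,\lfloor n/(k+1)\rfloor)\ge1$. Take $g$ mutually incomparable chains of $k+1$ elements, each in an arbitrary order, and put the remaining elements in one chain above them all. The top of each of the $g$ chains has height $k$. Making two consecutive elements of such a chain incomparable changes no other relation, keeps the width at most $g+1\le w$, and lowers the height of that top to $k-1$. So a correct algorithm queries every such consecutive pair, and thereby learns all $g$ orders. Its ternary decision tree has at least $((k+1)!)^g$ leaves, and hence depth $\Omega(gk\log k)=\Omega(\min(n,wk)\log k)$.
\end{proof}

\section{Computing linear extensions and heights}\label{sec:ext}

In a \emph{ternary search tree}, the left, middle and right subtrees of a node $v$ hold elements that are respectively below, incomparable to, and above $v$. Listing recursively the left subtree, $v$, the middle subtree and the right subtree gives a linear extension~\cite{DKMRV}. To insert $x$, one follows its \emph{search path} from the root and attaches $x$ at the first empty position. Random insertion order keeps the paths short. We accept arbitrarily long paths, and instead find the end of the search path without walking along it.

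\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\emph{Testing a node.}
Let $m_1(v),\ldots,m_j(v)$ be the nodes at which the path from the root to $v$ takes a middle edge, in order. Together with $v$ they form an antichain, so $j<w$. Let $a(v)$ and $b(v)$ be the last nodes at which this path turns right and left, respectively, after its last middle edge. We store this information at $v$. For a new node it is obtained from the parent in time $O(w)$.

Between middle edges, the nodes at which a path turns right are increasing, and those at which it turns left are decreasing. So the search path of $x$ passes through $v$ if and only if
\[ a(m_h(v))\prec x\prec b(m_h(v))\ \text{ and }\ x\incomp m_h(v)\quad(1\le h\le j),\qquad a(v)\prec x\prec b(v), \]
where conditions involving absent nodes are omitted.

While inserting $x$, remember the nodes $p_1,\ldots,p_r$ already confirmed as the first middle turns of its search path. To test $v$, let $h=\min(j,r)$. If $h\ge1$ and $m_h(v)\ne p_h$, the answer is no. Otherwise the first $h$ conditions hold. Check the others in order until one fails, adding each newly confirmed middle turn to the list. The list grows fewer than $w$ times, so any $K$ tests take total time $O(K+w)$.

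\medskip\noindent\emph{Choosing the nodes to test.}
A \emph{separator tree} for a tree $T$ has a node $v$ of $T$ as its root, and has as subtrees separator trees for the components of $T-v$. We label each child of $v$ with the neighbor of $v$ in that component. Brodal, Fagerberg, Pedersen and \"Ostlin~\cite{BFPO} construct in linear time a separator tree in which every child has at most half the size of its parent. The labels can be read off in linear time from a preorder numbering of $T$.

We maintain a separator tree for the search tree by partial rebuilding, as they do. A new leaf is attached in the separator tree to its parent in the search tree. If some node then has a child with more than $3/4$ of its size, we rebuild the subtree of the highest such node. The height stays $O(\log n)$. A subtree of size $m$ is rebuilt only after $\Omega(m)$ insertions into it, so the amortized cost is $O(\log n)$.

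To find the last node $\tau$ of the search path of $x$, descend the separator tree, testing each node $v$ visited. If the test fails, $\tau$ lies in the direction of the search-tree parent of $v$. If it succeeds, comparing $x$ with $v$ either shows that $\tau=v$ or identifies the child in whose direction $\tau$ lies. Follow the corresponding label. This makes $O(\log n)$ tests, in time $O(w+\log n)$.
\end{proof}

\begin{lemma}\label{lem:heights}
If $m$ elements arrive in the order of a linear extension, then the value $H(x)=\min(k,\operatorname{height}(x))$ can be computed on arrival for every $x$, in total time $O(wm+w^2k)$.
\end{lemma}

\begin{proof}
For each $h<k$, keep the list of the at most $w$ elements of height $h$. When $x$ arrives, set $h=0$ and repeat the following round, which takes time $O(w)$. Compare $x$ with the next $w$ earlier elements, going backwards, and for each $y\prec x$ found raise $h$ to at least $H(y)$. Then stop if $h=k$ or if no element of height $h$ is below $x$. Otherwise increase $h$ by one.

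We always have $h\le H(x)$. Equality holds on stopping, because $x$ lies above an element of every smaller height. If $x^-$ is the predecessor of $x$ in its reference chain, the number of rounds is at most
\[ \lceil(\pos(x)-\pos(x^-))/w\rceil+H(x)-H(x^-)+1. \]
If there is no predecessor, it is at most $H(x)+1$. Summing along the reference chains gives $O(m+wk)$ rounds.
\end{proof}

\section{Unknown width}\label{sec:unknown}

\begin{claim}
A \dtree\ for a poset of unknown width $w$ can be built deterministically in time $O(n(w+\log n))$.
\end{claim}

\begin{proof}
Compute a linear extension by Theorem~\ref{thm:tree}. Run \textsc{RankSort} with the guesses $w'=2^j\lceil\log n\rceil$ for $j=0,1,\ldots$. Abandon a run if a step cannot be carried out, or if the run exceeds the $O(nw')$ time bound that holds for a valid guess. Any run that finishes is correct, because the procedure of Lemma~\ref{lem:build} verifies each parent by a query and computes the lists exactly, whatever the estimate. The first guess with $w'\ge w$ finishes, and the time bounds form a geometric series.
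\end{proof}

\end{document}
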